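\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Trivializing bands and essential tori that miss the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct infinitely many hyperbolic strongly invertible knots, each of whose exteriors contains, for every even $t\geq 2$, an essential $t$-punctured torus disjoint from the axis of the involution. Armas-Sanabria and Eudave-Mu\~noz had obtained $t=4$. We also find satellite knots of every winding number that are unknotted by one band, but by no band that avoids the satellite torus.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{band} for a knot or link $K$ in $S^3$ is an embedded square $b=I\times I$ that meets $K$ exactly in the sides $\partial I\times I$. Its \emph{core} is $I\times\{1/2\}$. Exchanging the sides $\partial I\times I$ for the other two gives a knot or link $K_b$, and $b$ is \emph{trivializing} if $K_b$ is the trivial knot.

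Let $V$ be a regular neighborhood of a non-trivial knot $J$. A knot $K\subset V$ is a \emph{satellite} with companion $J$ if it is not a core of $V$ and lies in no ball in $V$. The torus $Q=\partial V$ is the \emph{satellite torus}. The \emph{winding number} of $K$ is the absolute value of its class in $H_1(V)=\Z$. We take bands to meet $Q$ in arcs $\{*\}\times I$, one for each point where the core meets $Q$.

A crossing change that unknots a satellite can be moved off $Q$, by Scharlemann and Thompson \cite{ST}; see \cite{E1} for other non-integral tangle replacements. Armas-Sanabria and Eudave-Mu\~noz \cite{AE} discovered that bands behave differently. They found satellites of $(2,q)$-torus knots, of winding number $1$ or $3$, that have a trivializing band but none disjoint from $Q$. Passing to double branched covers, they obtained hyperbolic strongly invertible knots with a surgery whose only incompressible torus meets the surgered solid torus in four disks and misses the axis of the involution. This suggests the following.

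\medskip
\textit{Question:} how many times can an incompressible torus that misses the axis be forced to meet the surgered solid torus?
\medskip

Toroidal surgeries on hyperbolic knots are surveyed in \cite{ER}. Essential four-punctured tori appear in \cite{E2}. When no symmetry is required, the number of punctures is known to be unbounded; this goes back to a construction of Osoinach, see \cite{Os,Te}. Eudave-Mu\~noz and Teragaito \cite{ET} found strongly invertible knots with five disjoint twice-punctured tori, but these tori cover Conway spheres and so they meet the axis. We know of no earlier example that misses the axis and has more than four punctures.

We show that every positive even number occurs, and that all of them occur for a single knot and a single slope. For $p\geq 3$ odd and $q\geq 2$ with $q\equiv\pm2 \pmod p$, Theorem \ref{main} gives infinitely many hyperbolic strongly invertible knots with an integral toroidal surgery of the following kind. If $q$ is odd or $q=2$, the incompressible torus is unique, it misses the axis, and it meets the surgered solid torus in four disks and no fewer. The companions of \cite{AE} correspond to $q=2$. If $q\geq 4$ is even, then for every even $t\geq 2$ there is an incompressible torus that misses the axis and meets the surgered solid torus in $t$ disks and no fewer.

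These knots come from trivializing bands for satellites of the $(p,q)$-torus knot with odd winding number. When $q\equiv\pm1\pmod p$, the same construction gives satellites of any even winding number, zero included, again with no trivializing band disjoint from $Q$ (Theorem \ref{bands}). Examples of even winding number were proposed in \cite[Section 4]{AE}, where a proof of this last property was left open. Ours yield hyperbolic knots with a pair of twice-punctured tori, as predicted there (Theorem \ref{even}).

We do not obtain a \emph{unique} torus with more than four punctures. Nor do we settle the closing question of \cite{AE}, which asks for a universal bound on the number of arcs in which a trivializing band of a satellite knot must meet $Q$. In Section \ref{sec4} we show that there is no such bound for two-component links.

Our satellites belong to the family of tunnel number one knots described by Morimoto and Sakuma \cite{MS}, whose double branched covers were studied by Jang and Paoluzzi \cite{JP}. The bands are built from arcs on an annulus. This is a quotient form of the familiar device of placing a knot on a surface and using the surface slope, as in \cite{De,ET}.

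\section{Main examples}
\label{sec2}

Fix coprime integers $p,q\geq 2$. Write $S^3=W_0\cup (T^2\times[0,1])\cup W_1$, where $W_0$ and $W_1$ are solid tori. Use the standard basis of $H_1(T^2)$, in which a curve of class $(p,q)$ is the $(p,q)$-torus knot and a curve of class $(1,k)$ is unknotted. Let $\lambda=(p,q)$ and complete it to a basis $\lambda,\gamma$. Take coordinates $(\theta,s)\in \R/\Z\times\R/\Z$ on $T^2$ in which the $\theta$-circles have class $\lambda$ and the $s$-circles have class $\gamma$. Then
\[
T^2\times[0,1]=A\times \R/\Z ,
\]
where $A=\R/\Z\times[0,1]$ is an annulus with angular coordinate $\theta$, and the last factor has coordinate $s$. The $\theta$-circles extend to a Seifert fibration of $S^3$. Its exceptional fibers are the cores of the $W_i$, and have orders $p$ and $q$. Put
\[
V=A\times[\tfrac18,\tfrac78],\qquad Y=W_0\cup\big(A\times[-\tfrac18,\tfrac18]\big)\cup W_1,\qquad Q=\partial V=\partial Y .
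\]
So $V$ is a neighborhood of a $(p,q)$-torus knot $J$, and $Y$ is the exterior of $J$.

Let $P_1,P_2$ be interior points of $A$. Let $h_s$, $0\leq s\leq 1$, be an isotopy of $A$, allowed to move $\partial A$, which is the identity for $s\leq 1/4$ and equals a fixed map $h$ exchanging $P_1$ and $P_2$ for $s\geq 3/4$. The points $(h_s(P_i),s)$ form a knot $U$ in $A\times\R/\Z$. We use two choices for which $U$ is trivial.

\medskip
\emph{The odd case: $q=kp\pm2$.} The class $(1,k)$ is primitive and has intersection number $\pm2$ with $\lambda$. Hence it equals $\pm(j\lambda+2\gamma)$ with $j$ odd. Take $P_1=(0,\frac12)$ and $P_2=(\frac12,\frac12)$, and let $h_s$ rotate $A$ through a total of $j/2$ turns. Then $h$ is the rotation by half a turn. The knot $U$ is a simple closed curve of class $\pm(1,k)$ on $T^2\times\{\frac12\}$, so it is trivial.

\medskip
\emph{The even case: $q=kp\pm1$.} Here $k\geq1$, and we choose $\gamma=(1,k)$. Take $P_1=(0,\frac13)$ and $P_2=(0,\frac23)$, and let $\Delta$ be a small disk neighborhood of the segment between them. Let $h_s$ be supported in $\Delta$ and make $n$ half twists along that segment. The solid torus $\Delta\times\R/\Z$ is unknotted, and its product framing is $\varepsilon k$, where the sign $\varepsilon$ depends only on orientation conventions. So $U$ is the $(2,n+2\varepsilon k)$-torus knot. One of $2k-1$ and $2k+1$ is congruent to $3$ modulo $4$. Let $|n|$ be that number and give $n$ the sign $-\varepsilon$. Then $U$ is trivial, and
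\[
|n|\equiv 3 \pmod 4 .
\]

In either case, let $\alpha$ be any embedded arc from $P_1$ to $P_2$ in the interior of $A$. Define
\[
K=K(\alpha)=\Big(U-\{P_1,P_2\}\times[-\tfrac14,\tfrac14]\Big)\cup\Big(\alpha\times\{-\tfrac14,\tfrac14\}\Big),
\qquad b=\alpha\times[-\tfrac14,\tfrac14].
\]
Thus $K$ consists of two copies of $\alpha$ joined by two strands of $U$. The following is immediate from the definition.

\begin{proposition}\label{trivial}
$K$ is a knot in the interior of $V$, and $b$ is a band for $K$ with $K_b=U$. The band meets $Q$ in the two arcs $\alpha\times\{\pm\frac18\}$. \qed
\end{proposition}

To describe the arcs $\alpha$, cap off $A$ with two disks with centers $P_3$ and $P_4$. Identify the resulting sphere $S$ with $(\R^2/\Z^2)/\pm1$, so that the $P_i$ are the four branch points. An arc from $P_1$ to $P_2$ in $A$ is determined up to isotopy by its \emph{slope}, the class $x=\pm(x_1,x_2)$ of its preimage in $\R^2/\Z^2$. The slopes that occur are the primitive vectors in one congruence class modulo $2$. Let $x$ and $x^*$ be the slopes of $\alpha$ and $h^{-1}(\alpha)$, and let $N=|\det(x,x^*)|$.

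In the odd case $h$ extends to a rotation of $S$ of order two that fixes $P_3$ and $P_4$. We choose the identification so that this rotation is induced by a quarter turn of $\R^2$. Then
\[
x_1,x_2 \text{ are odd},\qquad x^*=(-x_2,x_1),\qquad N=x_1^2+x_2^2 .
\]
In the even case we give the segment from $P_1$ to $P_2$ the slope $(1,0)$. A half twist along it lifts to a Dehn twist of $\R^2/\Z^2$, so
\[
x_1 \text{ is odd},\quad x_2\text{ is even},\qquad x^*=(x_1\pm nx_2,x_2),\qquad N=|n|\,x_2^2 .
\]
In both cases $N$ is even. Call $\alpha$ \emph{admissible} if $\max(|x_1|,|x_2|)\geq3$ in the odd case, and if $|x_2|\geq4$ in the even case. From now on $K$ comes from an admissible arc.

We will use Menasco's theorem \cite{Me} that a two-bridge knot or link is hyperbolic unless it is a $(2,m)$-torus knot or link, trivial ones included. The exceptions have double branched cover $L(m,\pm1)$. So a two-bridge knot or link with double branched cover $L(m,R)$, where $m>0$ and $R\not\equiv\pm1\pmod m$, is hyperbolic.

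\begin{lemma}\label{pattern}
There is a homeomorphism from $V$ to the exterior of a trivial knot $O$, taking $\lambda$ to a meridian of $O$ and $K$ to a knot $K'$, such that $K'\cup O$ is a two-bridge link. Its double branched cover is a lens space $L(N,R)$ with $R\not\equiv\pm1\pmod{N/2}$. In particular $K'\cup O$ is hyperbolic.
\end{lemma}

\begin{proof}
The homeomorphism $(z,s)\mapsto(h_s^{-1}(z),s)$ of $V$ takes $K$ to
\[
K'=\big(\alpha\times\{\tfrac14\}\big)\cup\big(\{P_1,P_2\}\times[\tfrac14,\tfrac34]\big)\cup\big(h^{-1}(\alpha)\times\{\tfrac34\}\big).
\]
Regard $V$ as a subset of $S\times[\frac18,\frac78]$, and cap this product with two balls to get a $3$-sphere. Then $V$ is the exterior of the trivial knot $O$ formed by $\{P_3,P_4\}\times[\frac18,\frac78]$ and an unknotted arc in each ball. A component of $\partial A$ is a meridian of $O$.

Below the sphere $S\times\{\frac12\}$, the arc of $O$ is unknotted, and the arc of $K'$ is parallel to $\alpha\times\{\frac12\}$ through the disk $\alpha\times[\frac14,\frac12]$, which misses $O$. So this tangle is trivial. The same holds above the sphere, with $h^{-1}(\alpha)$ in place of $\alpha$. Hence $K'\cup O$ is a two-bridge link, and its double branched cover consists of two solid tori glued along $\R^2/\Z^2$ with meridians $x$ and $x^*$. This is $L(N,R)$, where $x^*=Rx+Nx'$ for a basis $x,x'$ of $\Z^2$.

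If $R\equiv\pm1\pmod{N/2}$, then one of the vectors $x^*\pm x$ is divisible by $N/2$. In the odd case these vectors are non-zero, and their entries have absolute value at most $|x_1|+|x_2|$. This is less than $N/2$, because $(|x_1|-1)^2+(|x_2|-1)^2>2$. In the even case $x^*-x$ has the entry $\pm nx_2$ and $x^*+x$ has the entry $2x_2$. Both are non-zero and smaller in absolute value than $|n|x_2^2/2$. So neither vector is divisible by $N/2$.
\end{proof}

It follows that $K$ is a satellite with companion $J$. The JSJ pieces of its exterior are $Y$ and the exterior of $K'\cup O$, and $Q$ is its only satellite torus.

\begin{lemma}\label{winding}
The winding number of $K$ is odd in the odd case and even in the even case. Each $w\geq0$ of that parity is the winding number of $K(\alpha)$ for admissible arcs $\alpha$ with $N$ arbitrarily large.
\end{lemma}

\begin{proof}
For a path $\delta$ in $A$ put $d(\delta)=\int_\delta d\theta$. Orient $\alpha$ from $P_1$ to $P_2$, so that $h^{-1}(\alpha)$ runs from $P_2$ to $P_1$. By the description of $K'$, the winding number is $|d(\alpha)+d(h^{-1}(\alpha))|$. In the odd case $h$ preserves $d\theta$. In the even case $h$ is supported in $\Delta$, where $\theta$ has a real lift that takes the same value at $P_1$ and $P_2$. So in both cases $d(h^{-1}(\alpha))=d(\alpha)$, and the winding number is $2|d(\alpha)|$.

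We have $d(\alpha)\in\frac12+\Z$ in the odd case and $d(\alpha)\in\Z$ in the even case. Every such value is attained by some arc, because a Dehn twist along a core curve of $A$ that separates $P_1$ from $P_2$ changes $d(\alpha)$ by $\pm1$.

Take an arc $\alpha$, admissible or not, with $2|d(\alpha)|=w$. Choose another arc from $P_1$ to $P_2$ whose slope $z=(z_1,z_2)$ satisfies $z\neq\pm x$ and $z_2\neq0$. Let $g$ be the Dehn twist along the boundary of a neighborhood of this second arc. Since $g$ is supported in a disk and fixes $P_1$ and $P_2$, we have $d(g^m(\alpha))=d(\alpha)$. The slope of $g^m(\alpha)$ is $x\pm2m\det(z,x)\,z$. The absolute value of its second coordinate tends to infinity with $m$. So $g^m(\alpha)$ is admissible for large $m$, and $N$ tends to infinity.
\end{proof}

The odd case of the next proposition is the parity argument of \cite{AE}. In the even case we use the determinant of $K'\cup O$ instead.

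\begin{proposition}\label{nodisjoint}
Every trivializing band for $K$ meets $Q$.
\end{proposition}

\begin{proof}
Suppose that $b'$ is a trivializing band contained in the interior of $V$. The torus $Q$ compresses in the complement of the trivial knot $K_{b'}$, and it is incompressible in $Y$. So $K_{b'}$ misses a meridian disk of $V$, and lies in a ball in $V$. A banding inside $V$ preserves the class in $H_1(V;\Z/2)$, so the winding number of $K$ is even. This settles the odd case.

In the even case, carry $b'$ to the exterior of $O$ by the homeomorphism of Lemma \ref{pattern}. There it turns $K'$ into a trivial knot lying in a ball disjoint from $O$. So one banding changes $K'\cup O$ into the trivial link of two components. By the Montesinos trick \cite{Mo}, $L(N,R)$ is then an integral surgery on a knot in $S^1\times S^2$. The first homology of such a surgery has a presentation matrix
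\[
\begin{pmatrix}0&e\\ e&f\end{pmatrix},
\]
where $e$ is the class of the knot in $H_1(S^1\times S^2)$. Hence $N=e^2$. But $N=|n|x_2^2$ is not a square, since $x_2\neq 0$ and $|n|\equiv3\pmod4$.
\end{proof}

\begin{theorem}\label{bands}
Let $p,q\geq2$ be coprime and let $w\geq0$. Suppose that $w$ is odd and $q\equiv\pm2\pmod p$, or that $w$ is even and $q\equiv\pm1\pmod p$. Then there are infinitely many satellites of the $(p,q)$-torus knot with winding number $w$ that have a trivializing band meeting the satellite torus in two arcs, and have no trivializing band disjoint from that torus.
\end{theorem}

\begin{proof}
After Propositions \ref{trivial} and \ref{nodisjoint} and Lemma \ref{winding}, it is enough to see that $K$ determines $N$. The knot determines the hyperbolic piece of its exterior, together with the meridian of $K$ and the fiber slope of $Y$ on the boundary of that piece. By Lemma \ref{pattern} these data determine the link $K'\cup O$, whose determinant is $N$.
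\end{proof}

\section{Dehn surgery}
\label{sec3}

Let $\pi:M\to S^3$ be the double cover branched along $K$, with covering involution $\tau$. The core of $b$ lifts to a knot $\kappa$ in $M$. The double cover of $S^3$ branched along $U$ is $S^3$, and in it the arc $\alpha\times\{0\}$ lifts to a strongly invertible knot $\tilde K$. By the Montesinos trick $M=\tilde K(r)$ for an integer $r$, and $\kappa$ is the core of the surgered solid torus. On the exterior of $\tilde K$, the strong inversion agrees with $\tau$. We call the fixed set of either involution the \emph{axis}.

Put $\tilde V=\pi^{-1}(V)$, $\tilde Y=\pi^{-1}(Y)$ and $T=\pi^{-1}(Q)$. The axis of $\tau$ lies in the interior of $\tilde V$, so every surface in $\tilde Y$ misses it.

\begin{lemma}\label{hyppiece}
The interior of $\tilde V$ is hyperbolic of finite volume.
\end{lemma}

\begin{proof}
Identify $(V,K)$ with the exterior of $O$ and the knot $K'$. There are two double covers $V_0$ and $V_1$ of $V$ branched along $K'$, according as the meridian of $O$ is sent to $0$ or to $1$ in $\Z/2$. One of them is $\tilde V$.

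The knot $K'$ is trivial, being a component of a two-bridge link. So $V_0$ is the exterior of a link $O'$ in $S^3$, the preimage of $O$ in the double cover branched along $K'$. Each side of the bridge sphere lifts to a ball. The arc of $O$ on that side has a bridge disk disjoint from $K'$, which lifts to two disjoint bridge disks. Hence $O'$ is a two-bridge knot or link.

Let $X$ be the $(\Z/2\times\Z/2)$-cover of $S^3$ branched along $K'\cup O$. It is the double cover of $S^3$ branched along $O'$. It is also a connected unbranched double cover of $L(N,R)$, so $X=L(N/2,R)$. By Lemma \ref{pattern} and Menasco's theorem, $V_0$ is hyperbolic.

The preimage of $V$ in $X$ is an unbranched double cover of both $V_0$ and $V_1$. So $V_1$ has a hyperbolic finite cover. It is therefore irreducible, atoroidal and not Seifert fibered, and it is hyperbolic by Thurston's theorem \cite{Th}.
\end{proof}

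The base orbifold of $Y$ is a disk $\mathcal O$ with cone points of orders $p$ and $q$. The core of $b$ meets $Y$ in an arc $\{*\}\times[-\frac18,\frac18]$. This arc projects homeomorphically to an arc $\beta$ of $\mathcal O$ that separates the two cone points.

\begin{lemma}\label{seifert}
The manifold $\tilde Y$ is Seifert fibered, as follows.
\begin{enumerate}
\item In the even case, $\tilde Y$ is two copies of $Y$, exchanged by $\tau$.
\item In the odd case with $q$ odd, $\tilde Y$ is connected and has base $\mathcal O$.
\item In the odd case with $q$ even, $\tilde Y$ is connected and its base is a disk $\tilde{\mathcal O}$. The arc $\beta$ lifts to two arcs $\beta_1,\beta_2$, which cut $\tilde{\mathcal O}$ into three disks. The outer disks each contain one cone point, of order $p$. The middle disk contains one of order $q/2$, which is a regular point if $q=2$.
\end{enumerate}
In the odd case $T$ is a single torus. The two arcs of $\kappa\cap\tilde Y$ project homeomorphically to copies of $\beta$ in (1) and (2), and to $\beta_1$ and $\beta_2$ in (3).
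\end{lemma}

\begin{proof}
The cover $\tilde Y\to Y$ is defined by sending the meridian of $J$ to the winding number of $K$ modulo $2$. This gives (1). In the odd case it shows that $T$ is connected and that $\tilde Y$ is the connected double cover of $Y$. Note that $p$ is then odd, since $p$ and $q=kp\pm2$ are coprime.

In $H_1(Y)=\Z$ the regular fiber has class $pq$, and the exceptional fibers of orders $p$ and $q$ have classes $q$ and $p$. If $q$ is odd, all fibers have connected preimage, and the base is unchanged. If $q$ is even, only the fiber of order $q$ has connected preimage. The base of $\tilde Y$ is then the double cover of the disk $\mathcal O$ branched at the cone point of order $q$.
\end{proof}

Suppose that we are in case (3) with $q\geq4$. For a simple closed curve $c$ in $\tilde{\mathcal O}$ that encloses exactly two cone points, let $T_c$ be the vertical torus over $c$. We always place $c$ in minimal position with respect to $\beta_1$ and $\beta_2$ in the complement of the cone points.

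\begin{lemma}\label{tori}
$M$ is irreducible and not Seifert fibered. Up to isotopy, its incompressible tori are the components of $T$ and, in the odd case with $q\geq4$ even, the tori $T_c$.
\end{lemma}

\begin{proof}
Both $\tilde V$ and $\tilde Y$ are irreducible with incompressible boundary. So $M$ is irreducible and $T$ is incompressible. As $M$ has the hyperbolic JSJ piece $\tilde V$, it is not Seifert fibered. Since $\tilde V$ has no essential annuli or tori, any incompressible torus can be isotoped into $\tilde Y$. There it can be made vertical, because $\tilde Y$ has boundary. A vertical torus is incompressible exactly when its base curve encloses at least two cone points, and it is parallel into $T$ when the curve encloses all those of its disk.
\end{proof}

We now compute how often these tori must meet $\kappa$. Let $\mathcal F$ be a union of disjoint incompressible tori in the interior of a compact orientable $3$-manifold. Let $\delta$ be a closed curve or a properly embedded arc, transverse to $\mathcal F$. A \emph{return} of $\delta$ is a subarc between consecutive points of $\delta\cap\mathcal F$ that is homotopic into $\mathcal F$, with endpoints fixed, in the manifold cut along $\mathcal F$. The next lemma is the usual normal form argument for graphs of groups.

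\begin{lemma}\label{tree}
Suppose that $\delta$ has no returns. Let $\delta'$ be transverse to $\mathcal F$ and homotopic to $\delta$, with endpoints kept on the boundary if $\delta$ is an arc. Then $|\delta'\cap F|\geq|\delta\cap F|$ for each torus $F$ of $\mathcal F$.
\end{lemma}

\begin{proof}
In the universal cover, $\mathcal F$ lifts to a family of planes whose dual graph is a tree. The complementary regions are universal covers of the pieces. A lift of $\delta$ determines an edge path in the tree. Two consecutive crossings of the same plane would give a return, so this path is a geodesic.

If $\delta$ is an arc, the corresponding lift of $\delta'$ has its ends in the same two regions, so it crosses every edge of the geodesic. If $\delta$ is closed and meets $\mathcal F$, the geodesic is the translation axis of a deck transformation $g$, and the $\langle g\rangle$-orbits of its edges correspond to the points of $\delta\cap\mathcal F$. The corresponding lift of $\delta'$ gives a connected $g$-invariant subgraph, which must contain that geodesic. So each orbit of edges accounts for a different point of $\delta'\cap\mathcal F$, on the same torus.
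\end{proof}

\begin{lemma}\label{arcs}
Let $Z$ be Seifert fibered over a planar orbifold $\mathcal P$. Let $\delta$ be a properly embedded arc in $Z$ that projects homeomorphically to an arc $\bar\delta$, which misses the cone points and has both ends on one boundary circle $C$. If $\bar\delta$ does not cut off a disk without cone points, then $\delta$ is not homotopic into $\partial Z$ with endpoints fixed.
\end{lemma}

\begin{proof}
The arc $\bar\delta$ splits $\mathcal P$ into two parts, and splits $\pi_1^{\rm orb}(\mathcal P)$ as a free product $G_1*G_2$. Let $g_i\in G_i$ be the loop formed by $\bar\delta$ and the arc of $C$ in the $i$-th part, oriented so that $C=g_1g_2$. By hypothesis $g_1\neq1$ and $g_2\neq1$. A homotopy of $\delta$ into $\partial Z$ would give $g_1\in\langle g_1g_2\rangle$. This is impossible, for the powers of $g_1g_2$ have even length in the free product.
\end{proof}

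For an incompressible torus $F\subset M$, let $t(F)$ be the least number of points in which a torus isotopic to $F$ meets $\kappa$ transversely. It is also the least number of meridian disks in which such a torus meets the surgered solid torus.

\begin{proposition}\label{hitting}
In the even case $t(F)=2$ for each component $F$ of $T$. In the odd case $t(T)=4$. In the odd case with $q\geq4$ even,
\[
t(T_c)=|T_c\cap\kappa|=|c\cap\beta_1|+|c\cap\beta_2| ,
\]
and the values taken by this number are exactly the positive even integers.
\end{proposition}

\begin{proof}
We first show that $\kappa$ has no returns with respect to $T$. For the arcs in $\tilde Y$ this follows from Lemmas \ref{seifert} and \ref{arcs}.

Let $\delta$ be one of the two arcs of $\kappa\cap\tilde V$. It is the preimage of an arc from $K$ to $Q$, so $\tau$ reverses $\delta$ and fixes its midpoint. Lift $\delta$ to the universal cover of $\tilde V$, and let $\hat\tau$ be the lift of $\tau$ that fixes the midpoint of the lifted arc. Then $\hat\tau$ is an involution that exchanges the ends of that arc. If $\delta$ were a return, both ends would lie on one boundary plane, and $\hat\tau$ would preserve this plane. An involution of a plane has a fixed point, so $\tau$ would have a fixed point on $T$. But $T$ misses the axis.

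Now $\kappa$ meets $T$ in four points, two on each component in the even case. An isotopy of a torus can be traded for an isotopy of $\kappa$, so Lemma \ref{tree} gives the first two claims.

For $T_c$, take $\mathcal F=T\cup T_c$. We have seen that the arcs in $\tilde V$ are not returns, and an arc from $T$ to $T_c$ is not one either. Every other arc projects to a whole $\beta_i$, or to a subarc of some $\beta_i$ with both ends on $c$. By minimal position, such a subarc does not cobound with an arc of $c$ a disk free of cone points. So by Lemma \ref{arcs} there are no returns, and Lemma \ref{tree} gives the formula.

To find the values, collapse $\partial\tilde{\mathcal O}$ to a point, obtaining a sphere with four marked points. The arc $\beta_i$ is the frontier of a neighborhood of an arc $e_i$ that joins $\partial\tilde{\mathcal O}$ to a cone point of order $p$. On the sphere, $e_1$ and $e_2$ have just one endpoint in common and are otherwise disjoint, so we may give them slopes $(1,0)$ and $(0,1)$. The curves $c$ correspond to the primitive vectors $\pm(c_1,c_2)$. Such a curve has geometric intersection numbers $|c_2|$ with $e_1$ and $|c_1|$ with $e_2$, and twice these numbers with $\beta_1$ and $\beta_2$. Therefore
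\[
t(T_c)=2(|c_1|+|c_2|).
\]
This is positive and even, and the vector $(1,m-1)$ gives $2m$ for each $m\geq1$.
\end{proof}

The proof of the next lemma follows the one used in \cite{AE} and \cite{ET}.

\begin{lemma}\label{hyperbolic}
$\tilde K$ is a hyperbolic knot.
\end{lemma}

\begin{proof}
Surgery on a trivial knot or a torus knot gives a Seifert fibered space or a connected sum of lens spaces \cite{Ms}. By Lemma \ref{tori}, $M$ is not a surgery on such a knot. By \cite{Th} it remains to exclude that $\tilde K$ is a satellite. If it is one, choose a companion $K_0$ that is not itself a satellite, with solid torus neighborhood $W\supset\tilde K$. Let $W'$ be the result of the $r$-surgery on $\tilde K$ in $W$.

By Lemma \ref{tori} and Proposition \ref{hitting}, every incompressible torus of $M$ meets $\kappa$. So $\partial W$ compresses in $M$, and hence in $W'$. By Gabai's theorem \cite{Ga}, either $W'$ is reducible, or $W'$ is a solid torus and $\tilde K$ is a $0$- or $1$-bridge braid in $W$. If $W'$ is reducible, then by Scharlemann's theorem \cite{Sc} the knot is a cable and $r$ is the cabling slope. Then $M$ has a lens space summand, contrary to Lemma \ref{tori}.

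So $W'$ is a solid torus, and $\tilde K$ has winding number $\omega\geq2$ in $W$. By Gordon's computation \cite{Go}, $r$ is prime to $\omega$ and $M=K_0(r/\omega^2)$. Thus $K_0$ is not a torus knot, and so it is hyperbolic. But Gordon and Luecke \cite{GL} proved that a toroidal slope of a hyperbolic knot has denominator at most $2$, while $\omega^2\geq4$.
\end{proof}

\begin{lemma}\label{infinite}
For fixed $p$ and $q$, each of the two cases gives infinitely many knots $\tilde K$.
\end{lemma}

\begin{proof}
The cover $\tilde V$ is the manifold $V_0$ or $V_1$ in the proof of Lemma \ref{hyppiece}. Which one depends only on the parity of the linking number of $\lambda$ with $K$, that is, of $pq$ times the winding number. So it does not depend on $\alpha$.

The manifold $M$ determines its hyperbolic piece $\tilde V$. It also determines the fiber slope of $\tilde Y$ on $\partial\tilde V$, since the Seifert fibrations in Lemma \ref{seifert} are unique up to isotopy. If $\tilde V=V_0$, this slope is the meridian of the link $O'$, which has determinant $N/2$. If $\tilde V=V_1$, filling along it gives $L(N,R)$. So $M$ determines $N$, and by Lemma \ref{winding} infinitely many manifolds $M$ occur. A hyperbolic knot has only finitely many toroidal surgeries \cite{Th}.
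\end{proof}

Recall that an incompressible torus of the irreducible manifold $M$ that meets $\kappa$ minimally intersects the exterior of $\tilde K$ in an essential punctured torus. Putting together Lemmas \ref{tori}, \ref{hyperbolic} and \ref{infinite} and Proposition \ref{hitting}, we reach the main result.

\begin{theorem}\label{main}
Let $p\geq3$ be odd and let $q\geq2$ satisfy $q\equiv\pm2\pmod p$. There are infinitely many hyperbolic strongly invertible knots $\tilde K$ with an integral surgery $\tilde K(r)$ that is the union, along an incompressible torus $T$, of a hyperbolic manifold and the double cover of the exterior of the $(p,q)$-torus knot. Every incompressible torus in $\tilde K(r)$ can be isotoped off the axis. The torus $T$ misses the axis and meets the surgered solid torus in four disks, and four is minimal. Moreover:
\begin{enumerate}
\item If $q$ is odd or $q=2$, then $T$ is the only incompressible torus in $\tilde K(r)$.
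\item If $q\geq4$ is even, then for every even $t\geq2$ there is an incompressible torus in $\tilde K(r)$ that misses the axis, meets the surgered solid torus in $t$ disks, and cannot be isotoped to meet it in fewer. In particular, the exterior of $\tilde K$ contains an essential $t$-punctured torus disjoint from the axis for every even $t\geq2$.
\end{enumerate}
\end{theorem}

No other value of $t$ is possible in (2). Indeed $\tilde K(r)$ is the double branched cover of a knot, hence a rational homology sphere, and all its tori separate.

The same results give the following in the even case.

\begin{theorem}\label{even}
Let $p,q\geq2$ satisfy $q\equiv\pm1\pmod p$. There are infinitely many hyperbolic strongly invertible knots with an integral surgery that contains exactly two incompressible tori up to isotopy. These tori are disjoint, miss the axis, and are exchanged by the involution. Each bounds a copy of the exterior of the $(p,q)$-torus knot and meets the surgered solid torus in two disks, and two is minimal.
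\end{theorem}

\section{Concluding remarks}
\label{sec4}

For a small instance of Theorem \ref{main}(2), take the odd case with $(p,q)=(3,4)$ and $x=(3,1)$. Then $N=10$ and $R=3$, and $O'$ is the figure-eight knot. The surgered manifold is the union of the figure-eight knot exterior and a Seifert fibered space over the disk with exceptional fibers of orders $3,2,3$.

The tori $T_c$ are not preimages of satellite tori, since $Q$ is the only satellite torus of $K$. So they do not answer the closing question of \cite{AE}. For links, however, the exterior itself can have a Seifert piece with infinitely many vertical tori, and the same count applies to the band.

\begin{proposition}
Let $p,q\geq2$ be coprime. The $(2p,2q)$-torus link $L$ has a trivializing band $b$ with the following property. For each $m\geq1$ there is an essential torus $Q_m$ in the exterior of $L$, bounding a knotted solid torus that contains $L$, such that the least number of arcs of $b\cap Q_m$ up to isotopy is $2m$.
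\end{proposition}

\begin{proof}
Let $L$ consist of the regular fibers over two points $z_1,z_2$ in the base of the fibration of $S^3$ from Section \ref{sec2}. Together with the cone points, they make the base a sphere with four marked points. Choose arcs $e$ and $e_m$ from $z_1$ to $z_2$, of slopes $(1,0)$ and $(1,2m)$. The link bounds the vertical annulus over $e$. Let $b$ be a neighborhood in this annulus of a spanning arc transverse to the fibers. Then $L_b$ bounds a disk.

Let $C_m$ be the boundary of a disk neighborhood of $e_m$, in minimal position with respect to $e$, and let $Q_m$ be the torus over $C_m$. It bounds a neighborhood of a $(p,q)$-torus knot that contains $L$ as two parallel cores, so it is essential. Since $|e\cap C_m|=2m$, the band meets $Q_m$ in $2m$ arcs. By minimal position and Lemma \ref{arcs}, the core of $b$ has no returns with respect to $Q_m$ in the exterior of $L$. Lemma \ref{tree} shows that $2m$ is minimal.
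\end{proof}

Any bound for knots must therefore use the fact that a knot is connected. In the language of Theorem \ref{main}, the following case of the problem remains open.

Suppose that surgery on a hyperbolic strongly invertible knot produces a unique incompressible torus, and that this torus misses the axis. Can it always be isotoped to meet the surgered solid torus in at most four disks?

\end{document}
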